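# Oracle inequalities and optimal rates for node-private graphon estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node-private estimator must be almost insensitive to the connections of any single node. We study how accurately a sparse graphon can be estimated under this constraint. For $n$ nodes, $k$ blocks and privacy level $\varepsilon$, the best known risk bounds contain an additive term $k^2\log n/(n\varepsilon)$, and it has been open whether this term is needed. We construct a private estimator that satisfies an oracle inequality with respect to the block constant oracle with equal blocks. The inequality has no additive privacy term once $n\varepsilon$ exceeds $k^2$ by logarithmic factors. As a consequence, the price of privacy for block models with equal blocks is exponentially small. For $\alpha$-Hölder graphons with sparsity $\rho$, the private minimax rate is $(n\varepsilon)^{-\alpha}+(n\rho)^{-1}$ up to logarithmic factors. For blocks of arbitrary sizes, in contrast, we prove that a term $k^2/(n\varepsilon)$ is necessary, and we attain it outside a narrow range of parameters.

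## 1 Introduction

Suppose that an undirected graph on the nodes $1,\dots,n$ is observed through its adjacency matrix $A$. The entries $A_{ij}$, $i<j$, are independent Bernoulli variables with parameters $\rho\Theta_{ij}$. Here $\Theta$ is a symmetric matrix with entries in $[0,1]$ and zero diagonal, and $\rho\in(0,1]$ is a known sparsity parameter. Following Klopp, Tsybakov and Verzelen [11], we call this the *network sequence model*. When the nodes are individuals, a published estimate should not disclose the connections of any one of them. This paper is about the statistical cost of that requirement.

### 1.1 Graphons and node privacy

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. In the *sparse graphon model*, $\Theta_{ij}=W(\xi_i,\xi_j)$ for $i\ne j$, where the unobserved $\xi_i$ are independent and uniform on $[0,1]$. Graphons are compared in the distance
$$\delta^2(V,W)=\inf \mathbb E\big(V(x,y)-W(x',y')\big)^2 .$$
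Here $(x,x')$ and $(y,y')$ are independent copies of a coupling of two uniform variables, and the infimum is over all couplings. This is a pseudometric, and it equals the $L_2$ distance minimized over measure-preserving bijections [12, Ch. 8]. Our loss $\delta^2(\widehat W,W)$ is the loss of [11] divided by $\rho^2$.

Without privacy, step functions with $k$ blocks can be estimated at the rate
$$\frac{k^2}{n^2\rho}+\frac{\log k}{n\rho}+\sqrt{\frac kn}\,, \tag{1}$$
which is optimal up to the factor $\log k$ in the second term [11]. The last term is the *agnostic error*, caused by the randomness of the $\xi_i$.

Two graphs are *neighbors* if they differ only in edges incident to one node. A randomized estimator is *$\varepsilon$-node private* if
$$\mathbb P\big(\widehat W(A)\in E\big)\le e^{\varepsilon}\,\mathbb P\big(\widehat W(A')\in E\big)$$
for all neighbors $A,A'$ and all events $E$. This must hold for all graphs, whether or not they follow the model. We assume throughout that $0<\varepsilon\le1$. For a class $\mathcal C$ of graphons, put
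$$\mathcal R_\varepsilon(\mathcal C)=\inf_{\widehat W\ \varepsilon\text{-node private}}\ \sup_{W\in\mathcal C}\ \mathbb E\,\delta^2(\widehat W,W).$$

Borgs, Chayes and Smith [4] gave the first consistent node-private graphon estimator. Borgs, Chayes, Smith and Zadik [5] improved its analysis. Apart from a term that comes from estimating $\rho$, their bound adds
$$\frac{k^2\log n}{n\varepsilon} \tag{2}$$
to the non-private error of approximation and estimation with $k$ equal blocks. They also prove a lower bound of order $(n\varepsilon)^{-2}$ when unequal blocks are allowed. Chen et al. [6] obtain a comparable privacy term in polynomial time for fixed $k$, and show that $n\varepsilon\gtrsim k^2$ is necessary for a small constant error. The one-block case is studied in [5, 16].

These results leave a polynomial gap between the upper and lower bounds. To our knowledge, the private minimax rate has not been determined for block models with $k\ge2$ or for smooth graphons.

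### 1.2 Our results

Our first contribution is an oracle inequality in which the term (2) is absent (Proposition 2.1). Privacy enters only through a condition of the form $n\varepsilon\gtrsim k^2$, up to logarithms.

Our second contribution is to determine the price of privacy on three standard classes.

- **Equal blocks.** The privacy term lies between $e^{-Cn\varepsilon/k^2}$ and $\log^2(k)\,e^{-cn\varepsilon/(k^2\log k)}$, up to constant factors (Proposition 3.2). Thus (2) is replaced by an exponentially small quantity.
- **Arbitrary blocks.** A term $k^2/(n\varepsilon)$ is necessary. It is also sufficient unless both $k<\log n$ and $\varepsilon<n^{-1/2}\log^{3/2}n$ (Proposition 3.3).
- **Hölder graphons.** The minimax rate is $(n\varepsilon)^{-\alpha}+(n\rho)^{-1}$ up to logarithms (Proposition 3.4). Balancing (2) against the bias only gives $(n\varepsilon)^{-\alpha/(1+\alpha)}$.

The proofs build on [11], where privacy is not considered. From that paper we take the uniform Bernstein bound over block constant matrices and the separation of the agnostic error. We also take its use of the Birkhoff–von Neumann theorem to pass from $\delta$ to permutations of blocks. There this step proves a lower bound. Here it drives the upper bound, as follows.

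A single private selection among $k\times k$ matrices explains all but about $k^2\log n/\varepsilon$ nodes, which is how (2) arises. With equal blocks, the Birkhoff–von Neumann theorem shows that the resulting error can be confined to a few *whole rows* of the matrix. A wrong row leaves about $n/k$ nodes unexplained but has only $k$ parameters. We can therefore select again, among the much smaller set of matrices that differ from the current one in a few rows. The number of wrong rows falls geometrically and reaches zero.

Several other tools are borrowed. Our score counts the nodes that must be removed, as in the inverse sensitivity mechanism [2] and the reductions from robustness to privacy [3, 9]. Repeated private localization appears in [10]. The three-term identity in Lemma 4.3 is adapted from Pikhurko [15]. The lower bounds use the packing method [8] in its coupling form [1].

Our estimators require $\rho$ and are not computable in polynomial time. We do not treat approximate differential privacy. The gaps that remain are stated after each result.

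### 1.3 Notation

- We write $[k]=\{1,\dots,k\}$. The Frobenius inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$, and $\lambda$ is the Lebesgue measure.
- For a $k\times k$ matrix $Q$, put $|Q|=\|Q\|_F/k$. For $U\subset[k]$, $|Q|_U$ is the same quantity with the entries outside $U\times U$ set to zero. For a permutation $\sigma$, put $Q^\sigma_{ab}=Q_{\sigma(a)\sigma(b)}$.
- $W_{w,Q}$ is the step graphon with block sizes $w=(w_1,\dots,w_k)$ and values $Q$. We write $W_Q$ when all $w_a=1/k$. Note that $\delta(W_Q,W_{Q'})\le|Q-Q'^\sigma|$ for every $\sigma$.
- A *labeling* is a map $z:S\to[k]$ with $S\subset[n]$. It is *balanced* if each class has at most $m=\lfloor n/k\rfloor$ elements.
- $Q_z$ is the $n\times n$ matrix with entries $Q_{z(i)z(j)}$ for distinct $i,j\in S$, and zeros elsewhere. For an $n\times n$ matrix $B$, we obtain $B_S$ by setting the entries outside $S\times S$ to zero.
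- $C$ and $c$ are positive constants that may change between occurrences. They are absolute unless stated otherwise.

## 2 Private estimation of the block matrix

In this section we work in the network sequence model. Fix integers $k\ge2$ and $2\le g\le\sqrt n$. Let $\mathcal Q$ be the set of symmetric $k\times k$ matrices with entries in $\{0,1/g,\dots,1\}$.

### 2.1 Fits and scores

Let $\mathcal B$ be the set of matrices $Q_z-Q'_{z'}$, where $Q,Q'\in\mathcal Q$ and the labelings $z,z'$ have the same domain. For $Q\in\mathcal Q$ and $z:S\to[k]$, we say that $(z,Q)$ is a *$\tau$-fit* of $A$ if
$$\langle\rho^{-1}A-Q_z,\,B\rangle\le\tfrac14\|B\|_F^2+4\tau^2n^2\qquad\text{for all }B\in\mathcal B\text{ with }B=B_S. \tag{3}$$

For a vector $N=(N_1,\dots,N_k)$ of nonnegative integers, define the score
$$s_\tau(A,Q,N)=\min\big\{n-|S|:\ \text{some }z:S\to[k]\text{ with }|z^{-1}(a)|\le N_a\text{ for all }a\text{ makes }(z,Q)\text{ a }\tau\text{-fit}\big\}.$$
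The empty set is always admissible. We write $s_\tau(A,Q)$ when all $N_a=m$. This score is nonincreasing in $\tau$, and $s_\tau(A,Q^\sigma)=s_\tau(A,Q)$.

The score has *sensitivity one*: its values at two neighboring graphs differ by at most one. Indeed, if $A$ and $A'$ differ only at node $i$, then a fit of $A$ restricted to $S\setminus\{i\}$ is a fit of $A'$.

Given a finite set $\mathcal N$ and a score $s(A,\cdot)$ of sensitivity one, the *exponential mechanism* with budget $\varepsilon'$ draws $\hat x\in\mathcal N$ with probability proportional to $\exp(-\varepsilon's(A,\hat x)/2)$. It is $\varepsilon'$-private [13], and
$$\mathbb P\Big(s(A,\hat x)\ge\min_{x\in\mathcal N}s(A,x)+v\Big)\le|\mathcal N|\,e^{-\varepsilon'v/2}. \tag{4}$$
Budgets add up when mechanisms are applied in sequence, even adaptively [7].

### 2.2 The iterated estimator

Fix an integer $\kappa\ge2$ and put
$$T=\lfloor\log_\kappa k\rfloor+1,\qquad i_t=\lfloor k/\kappa^t\rfloor,\qquad j_0=\frac n{216k}.$$
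Thus $i_0=k$, $i_{T-1}\ge1$ and $i_T=0$.

**Step 0: choice of the tolerance.** For $l=0,\dots,\lceil\log_2g\rceil$, let $\tau_l=2^l/g$ and $q_l=\min_{Q\in\mathcal Q}s_{\tau_l}(A,Q)$. Put $q_{-1}=n$. Draw $\hat l$ by the exponential mechanism with budget $\varepsilon/2$ and score
$$\max(q_l-2j_0,\ 2j_0-q_{l-1}).$$
Set $\hat\tau=\tau_{\hat l}$ and $Q^{(0)}=0$.

**Steps $t=1,\dots,T$: repair.** Let $\mathcal N_t$ be the set of $Q\in\mathcal Q$ that agree with $Q^{(t-1)}$ on $U\times U$ for some $U$ with $k-|U|\le i_{t-1}$. Draw $Q^{(t)}\in\mathcal N_t$ by the exponential mechanism with budget $\varepsilon/(2T)$ and score
$$s^{(t)}(A,Q)=\min\big\{s_{\hat\tau}(A,Q'):\ Q'\in\mathcal Q,\ |Q-Q'|\le81(t-1)\hat\tau\big\}.$$

The estimator is $\widehat W=W_{Q^{(T)}}$.

### 2.3 Oracle inequality

For a symmetric $Q\in[0,1]^{k\times k}$, define the approximation error
$$b(\Theta,Q)=\min\Big\{\frac1n\|\Theta_S-Q_z\|_F:\ z:S\to[k]\text{ balanced},\ |S|\ge n-j_0\Big\}.$$

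**Proposition 2.1.** *The estimator $\widehat W$ is $\varepsilon$-node private. Assume that*
$$n\varepsilon\ge1000\,\kappa\,T\,k^2\log(g+1). \tag{5}$$
*Then, in the network sequence model, for every $\Theta$ and every symmetric $Q\in[0,1]^{k\times k}$,*
$$\mathbb E\,\delta^2(\widehat W,W_Q)\le CT^2\Big(b^2(\Theta,Q)+\frac{\log k}{n\rho}+\frac1{g^2}\Big). \tag{6}$$

The choice $g=\lfloor\sqrt n\rfloor$ makes the last term negligible, and then $\varepsilon$ does not appear in (6). With $\kappa=2$, condition (5) reads $n\varepsilon\gtrsim k^2\log k\log n$, and $T\asymp\log k$.

Suppose that $n\varepsilon\ge C_\beta k^{2+\beta}\log n$ for a fixed $\beta>0$ and a large enough $C_\beta$. Then $\kappa=\lceil k^\beta\rceil$ gives $T\le1+1/\beta$, so that only a constant factor is lost.

The first term of (1) is missing from (6) because (5) forces $k^2\le n$, in which case the second term dominates it.

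## 3 Graphon estimation problem

We now turn to the sparse graphon model.

### 3.1 From block matrices to graphons

The agnostic error for equal blocks is measured by
$$a_{n,k}=\min\Big(\sqrt{k/n},\ 2^k\exp(-10^{-5}n/k^2)\Big).$$

**Corollary 3.1.** *Under (5), for every graphon $W$,*
$$\mathbb E\,\delta^2(\widehat W,W)\le CT^2\Big(\inf_Q\delta^2(W,W_Q)+a_{n,k}+\frac{\log k}{n\rho}+\frac1{g^2}\Big),$$
*where the infimum is over symmetric $Q\in[0,1]^{k\times k}$.*

### 3.2 Step function graphons

Let $\mathcal W_{\rm eq}[k]$ be the class of step graphons with $k$ blocks of equal size. Let $\mathcal W[k]$ be the class with at most $k$ blocks of arbitrary sizes.

**Proposition 3.2.** *For $2\le k\le n$,*
$$c\Big[\Big(\frac1{n\rho}\wedge1\Big)+e^{-Cn\varepsilon/k^2}\Big]\le\mathcal R_\varepsilon(\mathcal W_{\rm eq}[k])\le C\log^2(k)\Big[\frac{\log k}{n\rho}+a_{n,k}+e^{-cn\varepsilon/(k^2\log k)}\Big].$$

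If $n\ge Ck^3$, the term $a_{n,k}$ is absorbed by the last one. The two bounds then agree up to powers of $\log k$ and the constant in the exponent. For smaller $n$, we do not claim that $a_{n,k}$ is optimal on this class. It does not involve $\varepsilon$, and it is never larger than the agnostic error in (1).

The picture is different when the block sizes are free.

**Proposition 3.3.** *For $2\le k\le n$,*
$$c\Big[\Big(\frac1{n\rho}+\sqrt{\frac kn}+\frac{k^2}{n\varepsilon}\Big)\wedge1\Big]\le\mathcal R_\varepsilon(\mathcal W[k])\le C\Big[\Big(\frac{\log k}{n\rho}+\sqrt{\frac kn}+\frac{k^2+k\log n}{n\varepsilon}\Big)\wedge1\Big].$$

The term $k\log n/(n\varepsilon)$ is dominated by the others if $k\ge\log n$ or $\varepsilon\ge n^{-1/2}\log^{3/2}n$. In either case, the only gap is the non-private factor $\log k$ inherited from [11]. For $\rho=1$ that gap disappears too, and there are three regimes.

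1. *Mild privacy:* $\varepsilon\ge k^{3/2}/\sqrt n$. The risk has the non-private order $\sqrt{k/n}$.
2. *Strong privacy:* $k^2/n\le\varepsilon\le k^{3/2}/\sqrt n$. The risk is of order $k^2/(n\varepsilon)$.
3. *Very strong privacy:* $\varepsilon\le k^2/n$. The risk is bounded away from zero.

The contrast with Proposition 3.2 is due to small blocks. Together they can carry of order $k^2$ parameters while involving very few nodes.

### 3.3 Smooth graphons

For $0<\alpha\le1$ and $L>0$, let $\mathcal H(\alpha,L)$ be the class of graphons satisfying
$$|W(x,y)-W(x',y')|\le L\big(|x-x'|^\alpha+|y-y'|^\alpha\big).$$

**Proposition 3.4.** *If $n\varepsilon\ge2$, then, with constants depending only on $\alpha$ and $L$,*
$$c\Big[(n\varepsilon)^{-\alpha}+\Big(\frac1{n\rho}\wedge1\Big)\Big]\le\mathcal R_\varepsilon(\mathcal H(\alpha,L))\le C\log^4(n\varepsilon)\Big[(n\varepsilon)^{-\alpha}+\frac1{n\rho}\Big].$$
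*The estimator attaining the upper bound does not depend on $\alpha$ or $L$.*

For constant $\varepsilon$, this matches the non-private upper bound of [11] up to logarithms. For dense Lipschitz graphons, the squared error improves from the order $n^{-1/2}$ given by (2) to $n^{-1}$, again up to logarithms.

## 4 Proofs

We use Bernstein's inequality in the following form. If $X_i$ are independent and centered, $|X_i|\le M$ and $\sum_i\mathbb EX_i^2\le v$, then
$$\mathbb P\Big(\sum_iX_i\ge\sqrt{2vt}+\tfrac23Mt\Big)\le e^{-t}.$$
Since $\delta\le1$, an exceptional event adds at most its probability to the risk.

### 4.1 Proof of Proposition 2.1

All the scores in Section 2.2 are obtained from $s_\tau$ by minima, maxima, sign changes and shifts, so they have sensitivity one. The budgets sum to $\varepsilon$. This proves privacy.

The risk bound rests on three lemmas, proved in Section 4.6. In all three, $2\le k\le\sqrt n$ and $\tau\ge1/g$, so that $\tau^2\ge1/n$.

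**Lemma 4.1.** *There is an absolute constant $C_0$ such that the following holds for every $\Theta$, with probability at least $1-e^{-n}$. If $\tau^2\ge C_0\log k/(n\rho)$, $Q\in\mathcal Q$, $z:S\to[k]$ and $\|\Theta_S-Q_z\|_F\le\tau n$, then $(z,Q)$ is a $\tau$-fit of $A$.*

**Lemma 4.2.** *If $(z,Q)$ and $(z',Q')$ are $\tau$-fits of the same graph, with domains $S$ and $S'$, then*
$$\sum_{i,j\in S\cap S'}\big(Q_{z(i)z(j)}-Q'_{z'(i)z'(j)}\big)^2\le17\tau^2n^2 .$$

**Lemma 4.3.** *If $s_\tau(A,Q)+s_\tau(A,Q')\le j$, there are a permutation $\sigma$ and a set $U\subset[k]$ such that*
$$k-|U|\le18jk/n\qquad\text{and}\qquad|Q-Q'^\sigma|_U\le81\tau .$$

Condition (5) gives $n\ge2000k^2$, and hence $j_0\ge2k$. In particular, the minimum defining $b(\Theta,Q)$ is over a nonempty set.

Round $Q$ entrywise to a nearest matrix $\bar Q\in\mathcal Q$, and put
$$\bar\tau=b(\Theta,Q)+\frac1g+\sqrt{\frac{C_0\log k}{n\rho}} .$$
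We may assume that $\bar\tau\le1$. Let $\tau=\tau_{l^*}$ be the smallest grid value with $\tau\ge\bar\tau$, so that $\tau\le2\bar\tau$. By Lemma 4.1, with probability at least $1-e^{-n}$,
$$s_\tau(A,\bar Q)\le j_0 . \tag{7}$$
Fix a graph $A$ satisfying (7). The remaining probabilities refer to the mechanism only.

*Control of Step 0.* By (7), $q_{l^*}\le j_0$. The smallest $l\ge0$ with $q_l\le2j_0$ has a nonpositive score. There are at most $g+1$ values of $l$, and $\varepsilon j_0/4\ge4\log(g+1)$ by (5). By (4), the score of $\hat l$ is less than $j_0$ except with probability $g^{-3}$. In that case
$$q_{\hat l}<3j_0\qquad\text{and}\qquad q_{\hat l-1}>j_0 .$$
Since $q_l$ is nonincreasing, the second inequality gives $\hat\tau\le\tau$. The first gives a matrix $Q_*\in\mathcal Q$ with $s_{\hat\tau}(A,Q_*)\le3j_0$.

Apply Lemma 4.3 to $Q_*$ and $\bar Q$, with tolerance $\tau$ and $j=4j_0$. As $72j_0k/n<1$, we get $U=[k]$. Hence
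$$\delta(W_{Q_*},W_{\bar Q})\le81\tau . \tag{8}$$

*Control of the repair steps.* We show by induction on $t$ that, except with probability $tg^{-4}$, there are $\sigma$ and $U$ with
$$k-|U|\le i_t,\qquad|Q^{(t)}-Q_*^\sigma|_U\le81t\hat\tau . \tag{9}$$
For $t=0$, take $U=\emptyset$.

Assume (9) for $t-1$, and write $i=i_{t-1}\ge1$. Let $Q''$ equal $Q^{(t-1)}$ on $U\times U$ and $Q_*^\sigma$ elsewhere. Then $Q''\in\mathcal N_t$ and $|Q''-Q_*^\sigma|\le81(t-1)\hat\tau$. Therefore
$$s^{(t)}(A,Q'')\le s_{\hat\tau}(A,Q_*^\sigma)\le3j_0 .$$
Moreover,
$$|\mathcal N_t|\le\binom ki(g+1)^{ik}\le(g+1)^{2ik}.$$

Apply (4) with $v=16Tik\log(g+1)/\varepsilon$. Except with probability $(g+1)^{-2ik}\le g^{-4}$, we have $s^{(t)}(A,Q^{(t)})\le3j_0+v$. This means that some $Q'\in\mathcal Q$ satisfies
$$|Q^{(t)}-Q'|\le81(t-1)\hat\tau,\qquad s_{\hat\tau}(A,Q')\le3j_0+v .$$

Lemma 4.3, applied to $Q'$ and $Q_*$ with tolerance $\hat\tau$, gives new $\sigma$ and $U$ with $|Q'-Q_*^\sigma|_U\le81\hat\tau$ and
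$$k-|U|\le\frac{18k}n(6j_0+v)=\frac12+\frac{288\,Tk^2\log(g+1)}{n\varepsilon}\,i\le\frac12+\frac i{2\kappa}.$$
For every $x\ge0$ we have $\lfloor(1+x)/2\rfloor\le\lfloor x\rfloor$. Since $k-|U|$ is an integer, it is at most $\lfloor i/\kappa\rfloor=i_t$. The triangle inequality now gives (9).

*Conclusion.* As $i_T=0$, (9) yields $\delta(\widehat W,W_{Q_*})\le81T\tau$. Together with (8) and $|Q-\bar Q|\le1/g\le\tau$, this gives $\delta(\widehat W,W_Q)\le163T\tau$. The total exceptional probability is at most $e^{-n}+g^{-3}+Tg^{-4}\le CTg^{-2}$. This proves (6). ∎

### 4.2 Proof of Corollary 3.1

Fix $Q$ and a coupling of $W$ with $W_Q$. Draw independent pairs $(\xi_i,\xi'_i)$ from this coupling, and let $z(i)\in[k]$ be the block of $\xi_i'$. The expectation of $n^{-2}\|\Theta-Q_z\|_F^2$ is at most the cost of the coupling, which can be taken arbitrarily close to $\delta^2(W,W_Q)$.

Let $N_a=|z^{-1}(a)|$ and $X=\sum_a(N_a-m)_+$. If $X\le j_0$, we make $z$ balanced by dropping $X$ nodes. Otherwise we relabel at most $X$ nodes and drop $n-km<k\le j_0$ nodes. Hence
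$$b(\Theta,Q)\le n^{-1}\|\Theta-Q_z\|_F+\sqrt{2X/n}\ \mathbf 1\{X>j_0\}.$$

The labels are independent and uniform on $[k]$, and
$$X\le k+\max_{U\subset[k]}\sum_{a\in U}(N_a-n/k).$$
The Cauchy–Schwarz inequality gives $\mathbb EX\le k+\sqrt{kn}$. Since $j_0\ge2k$, Hoeffding's inequality and a union bound give
$$\mathbb P(X>j_0)\le2^k\exp\big(-j_0^2/(2n)\big)\le2^k\exp(-10^{-5}n/k^2).$$
It follows that $\mathbb E\,b^2(\Theta,Q)\le2\delta^2(W,W_Q)+Ca_{n,k}$. Apply Proposition 2.1 conditionally on $\Theta$, and use the triangle inequality. ∎

### 4.3 Proof of the upper bounds in Propositions 3.2 and 3.4

*Equal blocks.* Take $\kappa=2$, so that $T\le C\log k$. If (5) fails for $g=2$, then $n\varepsilon\le Ck^2\log k$ and the bound is trivial.

Otherwise let $g$ be the largest integer not exceeding $\sqrt n$ that satisfies (5). Either $g=\lfloor\sqrt n\rfloor$, or $\log(g+2)>n\varepsilon/(2000Tk^2)$. Hence
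$$g^{-2}\le\frac4n+4\exp\Big(-\frac{n\varepsilon}{1000Tk^2}\Big),$$
and Corollary 3.1 gives the result.

*Smooth graphons.* We may assume that $n\varepsilon$ exceeds a large absolute constant. Take
$$\kappa=2,\qquad g=\lfloor\sqrt{n\varepsilon}\rfloor,\qquad k=\big\lfloor c\sqrt{n\varepsilon}/\log(n\varepsilon)\big\rfloor,$$
with an absolute constant $c$ small enough for (5) to hold. Let $Q_{ab}=W(a/k,b/k)$. Then $\delta(W,W_Q)\le2Lk^{-\alpha}$.

Sort the latent variables. Give the node of rank $r\le km$ the label $a=\lceil r/m\rceil$, and drop the remaining nodes. Since $k^2\le n$, we have $|r/(n+1)-a/k|\le2/k$. The order statistic $\xi_{(r)}$ has mean $r/(n+1)$ and variance at most $1/n$. Thus
$$\mathbb E(\xi_{(r)}-a/k)^2\le10/k^2 .$$
The Hölder condition and Jensen's inequality give $\mathbb E\,b^2(\Theta,Q)\le CL^2k^{-2\alpha}$. By Proposition 2.1, the risk is at most
$$C\log^2(n\varepsilon)\Big[\Big(\frac{\log^2(n\varepsilon)}{n\varepsilon}\Big)^{\alpha}+\frac{\log(n\varepsilon)}{n\rho}\Big],$$
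which implies the stated bound. ∎

### 4.4 Proof of the upper bound in Proposition 3.3

Here a single selection suffices, provided that the candidates are counted locally. We use the following variant of the Birkhoff–von Neumann step of [11], which allows unequal blocks. It is proved in Section 4.6.

**Lemma 4.4.** *Let $I_1,\dots,I_h$ be disjoint subsets of $[0,1]$, and likewise $J_1,\dots,J_h$. Suppose that a graphon $W$ equals $Q_{ab}$ on $I_a\times J_b$. Let $V$ be a step graphon with $K$ blocks and values $Q'$. Then*
$$\delta^2(W,V)\ge\min_{\phi,\psi:[h]\to[K]}\ \sum_{a,b}\lambda(I_a)\lambda(J_b)\big(Q_{ab}-Q'_{\phi(a)\psi(b)}\big)^2 .$$

We may assume that $k^2\le n\varepsilon$. Take $g=\lfloor\sqrt n\rfloor$ and
$$\tau^2=C_1\Big(\frac{\log k}{n\rho}+\frac{k^2+k\log n}{n\varepsilon}\Big),$$
where $C_1\ge C_0$ is a large constant. In particular, $\tau\ge2/g$.

For each vector $N$ of $k$ nonnegative integers with sum $n$, define the seminorm
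$$|Q|_N^2=n^{-2}\sum_{a,b}N_aN_bQ_{ab}^2 .$$
Let $\mathcal Q_N$ be a maximal subset of $\mathcal Q$ whose elements are more than $\tau/2$ apart in this seminorm. Draw a pair $(\widehat N,\widehat Q)$, with $\widehat Q\in\mathcal Q_{\widehat N}$, by the exponential mechanism with budget $\varepsilon$ and score $s_\tau(A,Q,N)$. Output $W_{\widehat N/n,\widehat Q}$. This estimator is $\varepsilon$-node private.

Let the true graphon be $W=W_{w,Q^0}$. Let $z_0$ be the true labeling and $N^0$ its vector of class sizes. There is $Q_*\in\mathcal Q_{N^0}$ with $|Q_*-Q^0|_{N^0}\le\tau$. On the event of Lemma 4.1, $(z_0,Q_*)$ is a $\tau$-fit, so $(N^0,Q_*)$ has score zero. We work on this event and write $W_*=W_{N^0/n,Q_*}$.

Consider a candidate $(N,Q)$ with score $j$. Extend its labeling to all nodes so that the class sizes are exactly $N$. The two labels of a uniformly chosen node define a coupling of $W_{N/n,Q}$ with $W_*$. By Lemma 4.2,
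$$\delta^2(W_{N/n,Q},W_*)\le17\tau^2+2j/n . \tag{10}$$

We now count the candidates with score at most $ln\tau^2$, for an integer $l\ge2$. There are at most $(n+1)^k$ choices of $N$. By (10) and Lemma 4.4, the matrix $Q$ then lies in one of $k^{2k}$ balls of radius $\tau\sqrt{17+2l}$ for $|\cdot|_N$. By the usual volume comparison, each ball contains at most $(1+4\sqrt{17+2l})^{k^2}$ elements of $\mathcal Q_N$. The total number is therefore at most $\exp\big(Cl(k^2+k\log n)\big)$, where $C$ does not depend on $C_1$.

The normalizing constant of the mechanism is at least one. For $C_1$ large enough, the probability that the selected score lies in $((l-1)n\tau^2,\,ln\tau^2]$ is thus at most
$$\exp\big(Cl(k^2+k\log n)-\varepsilon ln\tau^2/4\big)\le e^{-l}.$$
So the expected score is at most $Cn\tau^2$. By (10), the expected squared distance from the output to $W_*$ is at most $C\tau^2$.

Finally, $\delta(W_*,W_{N^0/n,Q^0})\le\tau$. A maximal coupling of the block labels gives, as for the agnostic error in [11],
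$$\mathbb E\,\delta^2(W_{N^0/n,Q^0},W)\le\mathbb E\sum_a|N^0_a/n-w_a|\le\sqrt{k/n}.$$
The triangle inequality completes the proof. ∎

### 4.5 Proof of the lower bounds

It suffices to prove the bound for each term separately. Let $d(A,A')$ be the smallest number of nodes whose edges must be changed to turn $A$ into $A'$. The next two lemmas are proved in Section 4.6.

**Lemma 4.5.** *Let $W_1,\dots,W_M\in\mathcal C$ be more than $\Delta$ apart in $\delta$. Suppose that there is a random graph $A^0$ such that, for each $l$, a graph $A^l$ sampled from $W_l$ can be coupled to $A^0$ with $\mathbb E\,d(A^l,A^0)\le D$. If $M\ge3e^{4\varepsilon D}$, then $\mathcal R_\varepsilon(\mathcal C)\ge\Delta^2/16$.*

The choice $D=n$ is always allowed.

**Lemma 4.6.** *Let $I_1,\dots,I_h,J_1,\dots,J_h$ be disjoint sets with $\lambda(I_a)=u/h$ and $\lambda(J_b)=v/h$. For each $X\in[0,1]^{h\times h}$, let $W_X$ be a graphon equal to $\gamma X_{ab}$ on $I_a\times J_b$. Let $r>0$ and $\Delta=r\gamma\sqrt{uv}$. Suppose that each $W_X$ is within $\Delta$ of a step graphon with at most $K$ blocks. Then at least $K^{-2h}(9r)^{-h^2}$ of the $W_X$ are more than $\Delta$ apart in $\delta$.*

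#### 4.5.1 Privacy terms for step functions

Let $h=\lfloor k/2\rfloor$, $\gamma=1$ and $K=k$. Define $W_X$ on $J_b\times I_a$ by symmetry, and set it to zero elsewhere. Since $k\le3h\le3^h$, Lemma 4.6 provides $M\ge(81r)^{-h^2}$ separated graphons.

*Equal blocks.* Let the $I_a$ and $J_b$ be $2h$ of the $k$ equal blocks, so that $u=v\ge1/3$. Take $r=e^{-4n\varepsilon/h^2}/243$. Then $M\ge3e^{4n\varepsilon}$, and Lemma 4.5 with $D=n$ gives
$$\mathcal R_\varepsilon(\mathcal W_{\rm eq}[k])\ge c\,e^{-72n\varepsilon/k^2}.$$

*Arbitrary blocks.* Take
$$u=\min\Big(\frac12,\frac{h^2}{4n\varepsilon}\Big),\qquad v=1-u,\qquad r=\frac1{243e}.$$
Then $M\ge3e^{h^2}$. Every edge of a graph sampled from $W_X$ has an endpoint $i$ with $\xi_i\in\bigcup_aI_a$. We may therefore take $A^0$ to be the empty graph and $D=un$. As $4\varepsilon D\le h^2$, Lemma 4.5 gives
$$\mathcal R_\varepsilon(\mathcal W[k])\ge cu\ge c\Big(\frac{k^2}{n\varepsilon}\wedge1\Big).$$

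#### 4.5.2 Privacy term for smooth graphons

Cut $[0,1]$ into $2h$ equal intervals. Let $\varphi_a$ vanish outside the $a$th interval, equal one on its middle half, and be continuous and linear on the two remaining quarters. Put $\gamma=(L\wedge1)(8h)^{-\alpha}$ and
$$W_X(x,y)=\gamma\sum_{a,b\in[h]}X_{ab}\big(\varphi_a(x)\varphi_{h+b}(y)+\varphi_{h+b}(x)\varphi_a(y)\big).$$
This function takes values in $[0,\gamma]$ and is $8h\gamma$-Lipschitz in each variable. Since $\min(1,t)\le t^\alpha$, it belongs to $\mathcal H(\alpha,L)$.

Let the $I_a$ and $J_b$ be the middle halves, so that $u=v=1/4$. Take $r=1/100$, so that $\Delta=\gamma/400$. Each $W_X$ is uniformly within $\Delta$ of a step graphon with $K=6400h$ equal blocks. Lemma 4.6 gives
$$M\ge(6400h)^{-2h}\,11^{h^2}\ge3e^{h^2}$$
for all $h$ at least some absolute constant $h_0$. Choose $h=\max(h_0,\lceil2\sqrt{n\varepsilon}\rceil)$. Lemma 4.5 with $D=n$ yields
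$$\mathcal R_\varepsilon(\mathcal H(\alpha,L))\ge c\gamma^2\ge c(n\varepsilon)^{-\alpha}.$$

#### 4.5.3 Non-private terms

For $2\le k\le n$, Proposition 3.4 of [11] shows that every estimator has maximal risk over $\mathcal W[k]$ at least
$$c\Big[\Big(\frac1{n\rho}+\sqrt{\frac kn}\Big)\wedge1\Big].$$
This completes the proof of Proposition 3.3.

For the other two classes we adapt the two-point argument of [11]. Let $W_1\equiv1/2$ and $W_2(x,y)=1/2+\gamma f(x)f(y)$, where $|f|\le1$, $\int f=0$ and $\int f^2\ge1/3$.

- For $\mathcal W_{\rm eq}[k]$, let $f$ be $1$ on $\lfloor k/2\rfloor$ blocks, $-1$ on as many others, and zero elsewhere. Take $\gamma\le1/2$.
- For $\mathcal H(\alpha,L)$, let $f(x)=2x-1$ and $\gamma\le(L\wedge1)/2$.

In both cases $\delta(W_1,W_2)\ge\gamma/3$.

Let $\xi'$ be an independent copy of $\xi$. Put $\zeta_i=f(\xi_i)f(\xi_i')$ and $\theta=\rho^2\gamma^2/\big(\frac\rho2(1-\frac\rho2)\big)\le4\rho\gamma^2$. If $n\theta<1$, the chi-square divergence between the two graph distributions satisfies
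$$1+\chi^2=\mathbb E\prod_{i<j}(1+\theta\zeta_i\zeta_j)\le\mathbb E\exp\Big(\frac\theta2\Big(\sum_i\zeta_i\Big)^2\Big)\le(1-n\theta)^{-1/2}.$$
The last step uses Hoeffding's lemma and the identity $e^{t^2/2}=\mathbb Ee^{tZ}$ for a standard normal $Z$.

Take $\gamma^2=c\,((n\rho)^{-1}\wedge1)$ with $c$ small. Then $\chi^2\le1$, and Le Cam's method [17, Ch. 2] bounds the maximal risk from below by a constant times $\gamma^2$. This completes the proofs of Propositions 3.2 and 3.4. ∎

### 4.6 Technical lemmas

**Proof of Lemma 4.1.** We have $|\mathcal B|\le(k+1)^{2n}(g+1)^{2k^2}$. Since $x/\log x$ is increasing for $x\ge4$ and $4\le k^2\le n$, we have $k^2\log n\le2n\log k$. Hence $\log|\mathcal B|\le Cn\log k$.

Fix $B\in\mathcal B$. The quantity $\langle\rho^{-1}A-\Theta,B\rangle$ is a sum of independent centered terms indexed by the pairs $i<j$. These terms are bounded by $2/\rho$, and their total variance is at most $2\|B\|_F^2/\rho$. By Bernstein's inequality, with probability at least $1-e^{-t}$,
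$$\langle\rho^{-1}A-\Theta,B\rangle\le2\|B\|_F\sqrt{\frac t\rho}+\frac{4t}{3\rho}\le\frac18\|B\|_F^2+\frac{10t}\rho .$$
Take $t=n+\log|\mathcal B|$ and a union bound over $\mathcal B$. For $C_0$ large enough, $10t/\rho\le\tau^2n^2$. Furthermore, if $B=B_S$, then
$$\langle\Theta-Q_z,B\rangle\le\tau n\|B\|_F\le\tfrac18\|B\|_F^2+2\tau^2n^2 .$$
Adding the two inequalities gives (3). ∎

**Proof of Lemma 4.2.** Let $B=(Q'_{z'}-Q_z)_{S\cap S'}$. Both $B$ and $-B$ belong to $\mathcal B$. Apply (3) to $(z,Q)$ with $B$, and to $(z',Q')$ with $-B$. The sum of the two inequalities is
$$\|B\|_F^2\le\tfrac12\|B\|_F^2+8\tau^2n^2 .$$
Hence $\|B\|_F^2\le16\tau^2n^2$. The terms with $i=j$ add at most $n\le\tau^2n^2$. ∎

**Proof of Lemma 4.3.** Let $z$ and $z'$ be balanced labelings attaining the two scores, with domains $S$ and $S'$. Define
$$P_{aa'}=\frac1m\,\big|\{i\in S\cap S':\ z(i)=a,\ z'(i)=a'\}\big| .$$
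The row and column sums of $P$ are at most one. Its total mass is at least $(n-j)/m\ge k-j/m$. Since $m\ge n/(2k)$, Lemma 4.2 gives
$$\frac1{k^2}\sum_{a,a',b,b'}P_{aa'}P_{bb'}\big(Q_{ab}-Q'_{a'b'}\big)^2\le68\tau^2 . \tag{11}$$

By the substochastic form of the Birkhoff–von Neumann theorem [14], $P$ is a convex combination of partial permutation matrices. Let $\sigma_1,\sigma_2,\sigma_3$ be independent partial permutations of $[k]$ drawn from this mixture. On average, each is undefined at no more than $j/m$ points. For $p\ne q$, put
$$D_{pq}^2=\frac1{k^2}\sum_{a\in\operatorname{dom}\sigma_p}\ \sum_{b\in\operatorname{dom}\sigma_q}\big(Q_{ab}-Q'_{\sigma_p(a)\sigma_q(b)}\big)^2 .$$
By independence, $\mathbb ED_{pq}^2$ equals the left side of (11), so $\mathbb ED_{pq}\le9\tau$.

Let $U$ be the set of $a\in\operatorname{dom}\sigma_1\cap\operatorname{dom}\sigma_3$ such that $\sigma_1(a)$ lies in the range of $\sigma_2$. Then $\mathbb E(k-|U|)\le3j/m$. For $b\in U$, put $\tilde b=\sigma_2^{-1}(\sigma_1(b))$. The map $b\mapsto\tilde b$ is injective, and for $a,b\in U$,
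$$Q_{ab}-Q'_{\sigma_1(a)\sigma_1(b)}=\big(Q_{ab}-Q'_{\sigma_3(a)\sigma_1(b)}\big)-\big(Q_{a\tilde b}-Q'_{\sigma_3(a)\sigma_2(\tilde b)}\big)+\big(Q_{a\tilde b}-Q'_{\sigma_1(a)\sigma_2(\tilde b)}\big).$$
Let $\sigma$ be any permutation extending $\sigma_1$. The identity shows that
$$|Q-Q'^\sigma|_U\le D_{31}+D_{32}+D_{12}.$$

By Markov's inequality, each of the events $\{k-|U|>9j/m\}$ and $\{D_{31}+D_{32}+D_{12}>81\tau\}$ has probability at most $1/3$. Some outcome avoids both, and $9j/m\le18jk/n$. ∎

**Proof of Lemma 4.4.** Discard the null sets among the $I_a$ and $J_b$, and fix a coupling $(x,x')$. Let $\phi(a)$ be distributed as the block of $V$ containing $x'$, conditionally on $x\in I_a$. Define $\psi(b)$ in the same way from $J_b$, and take all these variables independent.

The expectation of the sum in the statement is then the part of the cost of the coupling that comes from $(x,y)\in\bigcup_{a,b}I_a\times J_b$. The minimum over $\phi,\psi$ is therefore at most the cost of every coupling. ∎

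**Proof of Lemma 4.5.** Suppose that a private estimator has risk less than $\Delta^2/16$ at every $W_l$. Let $p_l(A)$ be the probability that its output on $A$ is within $\Delta/2$ of $W_l$. These events are disjoint, so $\sum_lp_l(A)\le1$.

Markov's inequality gives $\mathbb Ep_l(A^l)\ge3/4$ and $\mathbb P(d(A^l,A^0)>4D)\le1/4$. Applying the definition of privacy along a path of neighbors, we obtain
$$\mathbb Ep_l(A^0)\ge\mathbb E\big[e^{-\varepsilon d(A^l,A^0)}p_l(A^l)\big]\ge\tfrac12e^{-4\varepsilon D}.$$
Summing over $l$ gives $M\le2e^{4\varepsilon D}$, a contradiction. ∎

**Proof of Lemma 4.6.** Fix $X'$, and let $V$ be a step graphon with at most $K$ blocks within $\Delta$ of $W_{X'}$. If $\delta(W_X,W_{X'})\le\Delta$, then $\delta(W_X,V)\le2\Delta$. By Lemma 4.4, $X$ then belongs to one of at most $K^{2h}$ Euclidean balls of radius $2rh$ in $\mathbb R^{h^2}$, and these balls depend only on $X'$.

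Each ball has volume at most $(2r\sqrt{2\pi e})^{h^2}\le(9r)^{h^2}$. So each $X'$ excludes a subset of the unit cube of volume at most $K^{2h}(9r)^{h^2}$. Choosing points one at a time outside the excluded sets gives the claim. ∎

## References

[1] J. Acharya, Z. Sun and H. Zhang. Differentially private Assouad, Fano, and Le Cam. *ALT*, 2021.

[2] H. Asi and J. Duchi. Instance-optimality in differential privacy via approximate inverse sensitivity mechanisms. *NeurIPS*, 2020.

[3] H. Asi, J. Ullman and L. Zakynthinou. From robustness to privacy and back. *ICML*, 2023.

[4] C. Borgs, J. Chayes and A. Smith. Private graphon estimation for sparse graphs. *NeurIPS*, 2015.

[5] C. Borgs, J. Chayes, A. Smith and I. Zadik. Revealing network structure, confidentially: improved rates for node-private graphon estimation. *FOCS*, 2018.

[6] H. Chen, J. Ding, T. d'Orsi, Y. Hua, C.-H. Liu and D. Steurer. Private graphon estimation via sum-of-squares. *STOC*, 2024.

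[7] C. Dwork and A. Roth. The algorithmic foundations of differential privacy. *Found. Trends Theor. Comput. Sci.* 9, 2014.

[8] M. Hardt and K. Talwar. On the geometry of differential privacy. *STOC*, 2010.

[9] S. Hopkins, G. Kamath, M. Majid and S. Narayanan. Robustness implies privacy in statistical estimation. *STOC*, 2023.

[10] G. Kamath, J. Li, V. Singhal and J. Ullman. Privately learning high-dimensional distributions. *COLT*, 2019.

[11] O. Klopp, A. B. Tsybakov and N. Verzelen. Oracle inequalities for network models and sparse graphon estimation. *Ann. Statist.* 45, 2017.

[12] L. Lovász. *Large Networks and Graph Limits*. American Mathematical Society, 2012.

[13] F. McSherry and K. Talwar. Mechanism design via differential privacy. *FOCS*, 2007.

[14] L. Mirsky. On a convex set of matrices. *Arch. Math.* 10, 1959.

[15] O. Pikhurko. An analytic approach to stability. *Discrete Math.* 310, 2010.

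[16] A. Sealfon and J. Ullman. Efficiently estimating Erdős–Rényi graphs with node differential privacy. *NeurIPS*, 2019.

[17] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
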